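# Static and dynamic critical behavior of a vortex in the classical two-dimensional anisotropic Heisenberg model: rigorous results

Claude

*Autonomous unpublished manuscript*

We determine the plaquette-centered vortex of lowest energy in the classical anisotropic Heisenberg model on the infinite square lattice, for every anisotropy $0<\lambda<1$. We prove that it is unique up to symmetry and that it is planar exactly when $\lambda\le\lambda_c$, where $0.702<\lambda_c<0.705$. Above threshold, $(S^z)^2$ starts linearly in $\lambda-\lambda_c$. We also obtain the exact limiting form of the harmonic out-of-plane correlation function as $\epsilon=1-\lambda/\lambda_c\downarrow0$. It is a Lorentzian of weight proportional to $1/\epsilon$, centered at a frequency proportional to $[\epsilon/\ln(1/\epsilon)]^{1/2}$, with quality factor $\ln(1/\epsilon)/\pi$. The square-root law accepted for the soft mode therefore fails on the infinite lattice.

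## I. INTRODUCTION

Vortices control the thermodynamics of easy-plane magnets in two dimensions [1], and their contribution to neutron scattering depends on the structure of their cores. The standard model is

$$H=-J\sum_{\langle x,y\rangle}\left(S^1_xS^1_y+S^2_xS^2_y+\lambda S^z_xS^z_y\right),\qquad 0<\lambda<1,\tag{1}$$

with unit spins on the square lattice. We set $J=1$.

Gouvêa *et al.* [2] observed in simulations that the core leaves the plane near $\lambda=0.72$. Using simulated annealing, Costa and Costa [3] found $\lambda_c=0.709\pm0.001$ and $(S^z)^2\sim(\lambda-\lambda_c)^\nu$ with $\nu=0.785\pm0.004$. They also saw a central peak in $S^{zz}$ for $\lambda>\lambda_c$ above the Kosterlitz-Thouless temperature.

Wysin [4] analyzed a few shells of core spins. This approximation gives $\nu=1$ and a soft mode with frequency $\omega\propto(\lambda_c-\lambda)^{1/2}$. He later located the linear instability numerically at $0.703409$ [5], a value supported by Cho and Kim [6]. Diagonalization of finite systems shows that the mode is only quasilocal and that its frequency falls slowly with system size [7]. These calculations carry no error bounds. They also do not exclude a different vortex of lower energy taking over before the instability is reached.

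On the rigorous side, Paullet and Ermentrout [8] constructed the planar vortex on finite squares by a monotone method, and Bramburger [9] extended it to the infinite lattice. Ignat *et al.* [10] proved a dichotomy between escaping and nonescaping minimizers for continuum functionals on bounded domains. We know of no proof of the transition for (1), and of no determination of the position and width of the soft mode on the infinite lattice.

We supply both. In Sec. II we prove the transition, enclose $\lambda_c$ and show that $\nu=1$. The argument combines positivity ideas from Ref. [10], a dual certificate of the kind used in semidefinite programming [11], and a lattice form of the Brezis-Oswald comparison [12]. In Sec. III we obtain the line shape by reducing the problem to a heavy impurity in a harmonic crystal, of the type studied by Rubin [13]. Section IV contains our conclusions.

## II. STATIC VORTEX SOLUTIONS

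We take the sites to be $(\mathbb Z+\frac12)^2$ and write $\vec S=(u,m)$ with $u=(a,b)$ and $m=S^z$. Let $(Wf)_x=\sum_{y\sim x}f_y$, and let $df$ denote differences along oriented bonds, so that $d^*d=4-W$. Unlabeled norms and scalar products are those of $\ell^2$. A *static solution* satisfies

$$Wu=\Gamma u,\qquad \lambda Wm=\Gamma m\tag{2}$$

for some real local field $\Gamma_x$.

A configuration is *centered* if $u_{-x}=-u_x$ and $m_{-x}=m_x$. This is the rule that Ref. [3] imposes on opposite boundary sites, extended to the bulk. It places no restriction on the number of vortices. Two configurations are *equivalent* if they differ by a global $O(2)$ transformation of $u$ and a global sign of $m$.

A configuration is *regular* if $u$ is equivariant and $m$ invariant under the symmetries of the square, and if $0\le b\le a$ and $m\ge0$ on the octant $0<x_2\le x_1$. We denote the first quadrant by $\mathsf Q$.

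**Theorem 1.** *There is a number $\lambda_c\in(0.702,0.705)$, and for each $0<\lambda<1$ a regular static solution $V_\lambda$ of winding number one, with the following properties.*

*(a) No centered change of finitely many spins lowers the energy of $V_\lambda$. For each $L$, take any configuration minimizing the energy among the centered ones in the $2L\times2L$ box with free boundary. Up to equivalence, these converge site by site to $V_\lambda$.*

*(b) For $\lambda\le\lambda_c$, $V_\lambda$ is planar and independent of $\lambda$. For $\lambda>\lambda_c$, $m$ is square summable and positive at every site, and $\langle m,Wm\rangle$ increases strictly with $\lambda$.*

*(c) Just above $\lambda_c$, $m=(\lambda-\lambda_c)^{1/2}M(\lambda)$. Here $M$ is an $\ell^2$-valued function analytic at $\lambda_c$, and $M(\lambda_c)$ is positive at every site. Thus $\nu=1$.*

*(d) For some $\delta>0$ and all $\lambda<\lambda_c+\delta$, the second variation at $V_\lambda$ is nonnegative for every finitely supported perturbation, centered or not.*

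### The in-plane vortex

Label the octant site $(k-\frac12,q-\frac12)$ by $kq$, with $1\le q\le k$. A regular planar configuration is given by angles $\phi_{kq}\in[0,\pi/4]$, with $\phi_{kk}=\pi/4$ and $\phi_{k0}=-\phi_{k1}$. It is static if the torque

$$\mathcal R[\phi]_x=\sum_{y\sim x}\sin(\phi_y-\phi_x)$$

vanishes for $q<k$. Let $\theta$ be the polar angle, and put $P=k^3-k$ and $h=q(k-q)/P$.

**Lemma 1.** *There is a regular static solution $U=(\cos\Phi,\sin\Phi,0)$ with $\theta\le\Phi\le\theta+h$ for $k\ge4$, and*

$$0.364\le\Phi_{21}\le0.368,\quad 0.211\le\Phi_{31}\le0.228,\quad 0.547\le\Phi_{32}\le0.569.\tag{3}$$

*Proof.* The stated bounds define barriers $\phi^-\le\phi^+$. They lie in $[0,\pi/4]$, because for $k\ge3$

$$\frac\pi4-\theta=\arctan\frac{k-q}{k+q-1}\ge\frac{k-q}{4k}\ge h .$$

In this range the torque at a site decreases strictly with its own angle and increases with the other octant angles. Solving each site's equation with the other angles frozen is therefore an order-preserving map. If $\mathcal R[\phi^-]\ge0\ge\mathcal R[\phi^+]$, its iterates starting from $\phi^-$ increase to a solution below $\phi^+$. It remains to check these signs.

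The first three torques are

$$\mathcal R_{21}=2\sin(\tfrac\pi4-\phi_{21})-\sin2\phi_{21}-\sin(\phi_{21}-\phi_{31}),$$
$$\mathcal R_{31}=\sin(\phi_{21}-\phi_{31})+\sin(\phi_{32}-\phi_{31})-\sin2\phi_{31}-\sin(\phi_{31}-\phi_{41}),$$
$$\mathcal R_{32}=2\sin(\tfrac\pi4-\phi_{32})-\sin(\phi_{32}-\phi_{31})-\sin(\phi_{32}-\phi_{42}).$$

We have $\theta_{41}=0.141897$, $\theta_{42}=0.404892$, $h_{41}=1/20$ and $h_{42}=1/15$. In units of $10^{-4}$, and to the digits shown, the torques are $(2.9,\,34.8,\,9.5)$ for $\phi^-$ and $(-1.0,\,-24.8,\,-22.9)$ for $\phi^+$.

On column 3 the barriers lie between $\theta$ and $\theta+h$. For $k\ge4$ it is therefore enough to prove $\mathcal R[\theta]\ge0\ge\mathcal R[\theta+h]$. Put $r=|x|$ and $s=r^2+1$. From $\sin(\theta_y-\theta_x)=x\times y/|x||y|$ we get

$$\mathcal R[\theta]=\frac{x_1x_2}{r}\,[E(x_1)-E(x_2)],$$
$$E(t)=\frac{(s-2t)^{-1/2}-(s+2t)^{-1/2}}t=\frac2{s^{3/2}}\sum_{j\ge0}\beta_j\Big(\frac{2t}s\Big)^{2j},$$

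where $1=\beta_0>\frac58=\beta_1>\beta_2>\dots>0$. Bounding $\beta_j$ by $\frac58$ for $j\ge1$ and summing the geometric series gives

$$0\le\mathcal R[\theta]\le\frac{5x_1x_2(x_1^2-x_2^2)}{r\,s^{3/2}(r^2-1)^2}\le\frac5{4(k^2-k-\frac12)^2}.\tag{4}$$

For the upper barrier we may use the formula value $h_{k0}=0$ in place of $-h_{k1}$, since this only raises the torque. Then

$$P\sum_{y\sim x}(h_y-h_x)=-2+\frac{6qk-12q^2}{k^2-4}\le-1.$$

The two vertical values of $P(h_y-h_x)$ are $k-2q-1$ and $2q-k-1$. Their negative parts sum to at most $k-1$. The two horizontal values are

$$\frac{q(3q-2k-1)}{k+2},\qquad -\frac{q(3q-2k+1)}{k-2}.$$

All four values have modulus at most $k-1$. Moreover, $|d\theta|\le2/(2k-1)$ on vertical bonds and $|d\theta|\le1/(2k-3)$ on horizontal ones.

Writing $t_-=\max(-t,0)$, the mean value theorem gives

$$\sin(d\theta+dh)-\sin d\theta\le dh+\tfrac12(|d\theta|+|dh|)^2(dh)_- .$$

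Combining these bounds,

$$P\,\mathcal R[\theta+h]\le\frac{5P}{4(k^2-k-\frac12)^2}-1+(k-1)\left[\frac12\Big(\frac2{2k-1}+\frac1{k^2+k}\Big)^2+\Big(\frac1{2k-3}+\frac1{k^2+k}\Big)^2\right].$$

The right side decreases for $k\ge4$. At $k=4$ it is less than $0.568-1+0.357<0$. ∎

### The critical anisotropy

Put $c=\cos d\Phi$ on bonds. The local field of $U$ is $C_x=\sum_{y\sim x}c_{xy}$. We have $c=0$ on the four bonds of the central plaquette, and $|d\Phi|\le\pi/4$ on all other bonds. Lemma 1 also gives

$$1-c=O(r^{-2}),\qquad 4-C=O(r^{-2}).\tag{5}$$

Define

$$\lambda_c=\sup\{\lambda:\ C-\lambda W\ge0\}.\tag{6}$$

Inserting (3) and the bounds on column 4 into each cosine gives the first two rows of the table below. For $k\ge4$ we used $C\ge2\cos(\frac27+\frac1{10})+2\cos(\frac15+\frac1{15})$. The functions $f$ and $g$ have the symmetry of the square.

| site | 11 | 21 | 22 | 31 | 32 | 33 | $k\ge4$ |
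|---|---|---|---|---|---|---|---|
| $C\ge$ | 1.825 | 3.553 | 3.768 | 3.818 | 3.866 | 3.916 | 3.78 |
| $C\le$ | 1.8284 | 3.566 | 3.782 | 3.853 | 3.903 | 4 | 4 |
| $f$ | 1001 | 300 | 131 | 86 | 50 | 29 | $29\cdot3^{4-k}$ |
| $Wf$ | 2602 | 1518 | 700 | 465 | 275 | 158 | $\le16f/3$ |
| $g$ | 100 | 30 | 13 | 8 | 4 | 2 | $g_{41}=2$, $g_{42}=1$, else $0$ |

Every column satisfies $Cf/Wf>0.702$. Since $2\xi_x\xi_y\le\xi_x^2f_y/f_x+\xi_y^2f_x/f_y$ for any $\xi$, we have $W\le Wf/f$ as quadratic forms. Hence $\lambda_c>0.702$.

On the other hand, $\langle g,Wg\rangle=4\cdot36912$ and $\langle g,Cg\rangle<4\cdot26017$. Hence $\lambda_c<0.705$.

By (5), $C^{-1/2}WC^{-1/2}$ is a compact perturbation of $W/4$, so its top eigenvalue $1/\lambda_c>1$ is isolated. By the Perron-Frobenius theorem this eigenvalue is simple, and there is a unique $\psi$ with

$$C\psi=\lambda_cW\psi,\qquad \psi>0,\qquad \langle\psi,C\psi\rangle=1.\tag{7}$$

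It has the symmetry of the square. It decays exponentially by the maximum principle, since $C\to4>4\lambda_c$.

### Existence and uniqueness

To a static solution we attach the form

$$Q(f,g)=\langle f,(\Gamma-W)f\rangle+\langle g,(\Gamma-\lambda W)g\rangle,$$

where $f$ has two components. Call a centered static solution *certified* if $Q(f,g)\ge0$ for all finitely supported $f,g$ with $f_{-x}=-f_x$.

Unit spins satisfy $2\vec S\cdot(\vec S'-\vec S)=-|\vec S'-\vec S|^2$. For any change of finitely many spins we therefore have the exact identity

$$H(\vec S')-H(\vec S)=\tfrac12Q(\vec S'-\vec S).\tag{8}$$

So a certified solution is minimal under centered changes.

For a regular solution, (2) shows that each of $a,b,m$ is either positive on all of $\mathsf Q$ or identically zero. An odd function splits, orthogonally for $Q$, into a part with the parities of $a$ in $x_1,x_2$ and a part with those of $b$. If $a>0$ on $\mathsf Q$ and $f$ has the parities of $a$, summation by parts gives

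$$\langle f,(\Gamma-W)f\rangle=4\sum_{\langle x,y\rangle\subset\mathsf Q}a_xa_y\Big(\frac{f_x}{a_x}-\frac{f_y}{a_y}\Big)^2.\tag{9}$$

The same holds for $b$. If $m>0$, the corresponding formula for $\Gamma-\lambda W$ holds for every $g$, with weights $\lambda m_xm_y$ summed over all bonds. In particular, **$U$ is certified exactly when $\lambda\le\lambda_c$.**

**Lemma 2.** *In a box every centered minimizer is certified, and one of them is regular.*

*Proof.* First minimize over configurations in which $a$, $b$ and $m$ have the parities of $x_1$, $x_2$ and $1$. One quarter of the energy is then

$$-\sum_{\langle x,y\rangle\subset\mathsf Q}(a_xa_y+b_xb_y+\lambda m_xm_y)-\tfrac12\sum_{x_2=1/2}(a^2-b^2+\lambda m^2)-\tfrac12\sum_{x_1=1/2}(b^2-a^2+\lambda m^2),$$

with all sites in $\mathsf Q$. None of the following successive operations raises it:

1. Take absolute values on $\mathsf Q$.
2. Average $(a^2,b^2,m^2)$ with the value of $(b^2,a^2,m^2)$ at the mirror site across the diagonal. This uses the Cauchy-Schwarz inequality.
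3. Exchange $a$ and $b$ at the octant sites where $b>a$, and at their mirror images. This uses the rearrangement inequality.

Hence there is a regular minimizer $\vec S$ in this class. The energy gradient at $\vec S$ has the same symmetries, so $\vec S$ is static.

For a positive component, (9) or its analog gives the required positivity of $Q$. For a vanishing component, the second variation gives it for test functions with that component's parities. This suffices also for $m$, because the lowest eigenvector of $\Gamma-\lambda W$ is symmetric.

Thus $\vec S$ is certified, and by (8) it minimizes among all centered configurations. Any other minimizer differs from $\vec S$ by a null vector of $Q$. It therefore solves (2) with the same $\Gamma$ and is certified. ∎

Since $|\Gamma|\le4$, pointwise limits of certified solutions are certified. A regular certified solution $V_\lambda$ therefore exists on the infinite lattice. For $\lambda\le\lambda_c$ we take $V_\lambda=U$.

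To compare solutions we use the symmetric cutoffs

$$\eta=\min\{1,\max(0,\,2-\ln r/\ln R)\},$$

for which $\eta\to1$ and $\|d\eta\|\to0$ as $R\to\infty$. For any static solution,

$$Q(\eta\vec S)=\sum_{\langle x,y\rangle}(u_x\cdot u_y+\lambda m_xm_y)(\eta_x-\eta_y)^2\le\|d\eta\|^2 .$$

Let $\vec S'$ be a static solution at anisotropy $\lambda'$, with form $Q'$. Both configurations consist of unit vectors, so the terms $\sum\eta^2(\Gamma-\Gamma')$ cancel when we add $(Q-Q')(\eta\vec S')$ and $(Q'-Q)(\eta\vec S)$. This gives

$$Q(\eta\vec S')+Q'(\eta\vec S)\le2\|d\eta\|^2+(\lambda'-\lambda)\big[\langle\eta m',W\eta m'\rangle-\langle\eta m,W\eta m\rangle\big].\tag{10}$$

**Lemma 3.** *Every certified solution on the infinite lattice has $m\in\ell^2$ and is equivalent to $V_\lambda$.*

*Proof.* Apply (10) to the given solution and $U$, with $\lambda'=\lambda$. All in-plane terms are nonnegative, so

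$$\sum_x(C_x-4\lambda)\eta_x^2m_x^2\le\langle\eta m,(C-\lambda W)\eta m\rangle\le2\|d\eta\|^2.\tag{11}$$

By (5), $m\in\ell^2$. In particular $V_\lambda$ has $a,b>0$ on $\mathsf Q$, and so it winds once around the origin.

Now apply (10) to $V_\lambda=(a,b,m)$ and a certified $\vec S'$. Both terms on the left are nonnegative, so both tend to zero. By (9), $u'=\alpha a+\beta b$ with constant vectors $\alpha,\beta\in\mathbb R^2$. Since $|u|$ and $|u'|$ tend to $1$ at infinity,

$$(|\alpha|^2-1)a^2+(|\beta|^2-1)b^2+2(\alpha\cdot\beta)\,ab\to0 .$$

Evaluating on the two diagonals gives $\alpha\cdot\beta=0$ and $|\alpha|^2+|\beta|^2=2$.

If $|\alpha|\ne1$, then $a-b\to0$ in $\mathsf Q$. Along the row $x_2=\frac12$ the reflection changes the sign of $b$, so $W(a-b)\to\sqrt2$ there. This contradicts (2).

Thus $\alpha,\beta$ are orthonormal and $|m'|=m$. If $m>0$, the analog of (9) makes $m'/m$ constant. ∎

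Lemmas 2 and 3, together with (8), prove part (a).

For part (b), suppose that $\lambda>\lambda_c$ and $V_\lambda$ is planar. In (10), applied to $V_\lambda$ and $U$, only nonnegative in-plane forms occur, so they tend to zero. By (9), $V_\lambda$ then solves the in-plane equation with field $C$, so $\Gamma=C$. Since $V_\lambda$ is certified, this contradicts (6). Hence $m>0$.

Next apply (10) to $V_\lambda$ and $V_{\lambda'}$ with $\lambda_c<\lambda<\lambda'$. It gives $\langle m',Wm'\rangle\ge\langle m,Wm\rangle$. Equality would make all components of the two solutions proportional, and (2) would then force $\lambda=\lambda'$. This proves (b).

### Behavior just above the threshold

Let $\lambda\downarrow\lambda_c$. Every limit point of $V_\lambda$ is certified at $\lambda_c$, so $m\to0$ pointwise. By (11), $\sum(C-4\lambda)m^2\le0$. Together with (5), this gives $\|m\|\to0$.

Write $u=n(\cos\phi,\sin\phi)$, with $n=\sqrt{1-m^2}$ and $\phi=\Phi+v$. The function $v$ is bounded and odd under all four reflections, so $dv=0$ on the central bonds. Subtracting the angular equations of $V_\lambda$ and $U$ gives

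$$d^*\big[\sin(d\Phi+dv)-\sin d\Phi\big]=d^*\big[(1-n_xn_y)\sin(d\Phi+dv)\big].\tag{12}$$

Off the central bonds, $|d\phi|\le\pi/2$ and $|d\Phi|\le\pi/4$. Hence the left bracket times $dv$ is at least a positive constant times $(dv)^2$. Testing (12) with $\eta^2v$, using Cauchy-Schwarz and letting $R\to\infty$, we find

$$\|dv\|=O(\|m\|^2).\tag{13}$$

Let $\mathcal H$ be the completion, in the norm $\|dv\|$, of the finitely supported functions that are odd under the four reflections. It contains $v$, since $\eta v\to v$ in that norm.

Regard $p=m^2$ as an independent symmetric element of $\ell^2$. Both brackets in (12) are analytic maps from a neighborhood of $0$ in $\mathcal H\times\ell^2$ to square-summable bond fields. The derivative of (12) in $v$ at the origin is $d^*c\,d$, which is coercive on $\mathcal H$. The implicit function theorem gives a locally unique analytic solution $v(p)$, and by (13) it is the one realized by $V_\lambda$. The local field

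$$\Gamma(p)_x=n_x^{-1}\sum_{y\sim x}n_y\cos(\phi_y-\phi_x)$$

is then analytic with values in $\ell^\infty$, and $\Gamma(0)=C$.

We now use the standard reduction at a simple eigenvalue [14]. Write $m=\sqrt s\,(\psi+\chi)$, with $\chi$ symmetric and $\langle C\psi,\chi\rangle=0$. Since $(C-\lambda_cW)m=o(\|m\|)$, both $s$ and $\chi$ tend to zero. The remaining equation in (2) is

$$\big[\Gamma\big(s(\psi+\chi)^2\big)-\lambda W\big](\psi+\chi)=0 .$$

Its derivative in $(\chi,\lambda)$ at $s=0$, $\chi=0$, $\lambda=\lambda_c$ is invertible, because $\langle\psi,W\psi\rangle\ne0$. So $\chi$ and $\lambda$ are analytic functions of $s$.

It remains to show that $\lambda'(0)>0$. Return to (10) for $V_\lambda$ and $U$, and keep the term (9) with $a^0=\cos\Phi$. By Fatou's lemma and (6),

$$4\sum_{\langle x,y\rangle\subset\mathsf Q}a^0_xa^0_y\Big(\frac{a_x}{a^0_x}-\frac{a_y}{a^0_y}\Big)^2\le-\langle m,(C-\lambda W)m\rangle\le4(\lambda-\lambda_c)\|m\|^2 .$$

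On the diagonal, $a/a^0=n=1-s\psi^2/2+o(s)$. The function $\psi$ is not constant there, since it is positive and decays. Summing along a fixed path between two suitable diagonal sites bounds the left side below by a positive constant times $s^2$. The right side is $O(s(\lambda-\lambda_c))$. Hence $\lambda'(0)>0$, and inverting $\lambda(s)$ proves (c).

Finally, let $\xi$ and $g$ be variations of $\phi$ and $m$. At $U$ the second-order energy is

$$H_2=\tfrac12\langle\xi,K\xi\rangle+\tfrac12\langle g,Ag\rangle,\qquad K=d^*c\,d,\quad A=C-\lambda W.\tag{14}$$

This proves (d) for $\lambda\le\lambda_c$.

Above $\lambda_c$, the second variation splits into parts even and odd under $x\to-x$. The even part is centered, hence nonnegative. In the odd part we have three estimates as $\lambda\downarrow\lambda_c$:

- The $g$ block converges in norm to $C-\lambda_cW$, which has a positive lower bound on odd functions.
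- The $\xi$ block is at least a fixed positive constant times $\|d\xi\|^2$. Its coefficients vanish only on the central bonds, and each of these is bypassed by three other bonds.
- The mixed term is $O(\|m\|\,\|d\xi\|\,\|g\|)$.

Since $\|m\|\to0$, part (d) follows. ∎

## III. DYNAMICAL CORRELATION FUNCTIONS

For $\lambda<\lambda_c$, the spin dynamics linearized about $U$ is generated by (14):

$$\dot\xi=Am,\qquad \dot m=-K\xi .$$

In the corresponding Gaussian equilibrium at temperature $T$, the covariance of $m$ is $TA^{-1}$. For real $f\in\ell^2$, the observable $m_f=\sum_xf_xm_x$ therefore has autocorrelation

$$\overline{m_f(t)\,m_f(0)}=T\langle A^{-1/2}f,\cos(\Omega t)A^{-1/2}f\rangle=\int_0^\infty\cos\omega t\;S_f^{zz}(d\omega),\tag{15}$$

where $\Omega^2=A^{1/2}KA^{1/2}$. This defines the harmonic spectral measure $S^{zz}_f$. Choosing $f$ at a single site gives the local spectrum, and a windowed plane wave gives $S^{zz}(q,\omega)$.

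Put

$$\epsilon=1-\lambda/\lambda_c,\qquad \Lambda=\ln(1/\epsilon),\qquad \sigma=\frac1{4\pi}\Big(\sum_x\psi_x\Big)^2 .$$

**Theorem 2.** *There is a frequency*

$$\omega_\epsilon=(1+o(1))\sqrt{\frac{\epsilon}{\sigma\Lambda}}\tag{16}$$

*with the following property. Define $\tau$ by $\omega=\omega_\epsilon(1+\pi\tau/2\Lambda)$. For every real $f\in\ell^2$, as $\epsilon\downarrow0$,*

$$\frac\epsilon T\,S^{zz}_f\longrightarrow\langle f,\psi\rangle^2\,\frac{d\tau}{\pi(1+\tau^2)}\tag{17}$$

*weakly as measures in $\tau$, with convergence of the total mass.*

### Reduction to a heavy impurity

By (7), $A\psi=\epsilon C\psi$. On the complement of $\psi$, orthogonal in the $C$-weighted product, $A$ stays uniformly positive. Therefore

$$\sqrt\epsilon\,A^{-1/2}f=\langle f,\psi\rangle\zeta+O(\sqrt\epsilon),\qquad \zeta=\epsilon^{-1/2}A^{1/2}\psi,\quad\|\zeta\|=1.$$

It is thus enough to study the spectral measure of $\Omega^2$ in the vector $\zeta$. Its Stieltjes transform is

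$$G(z)=\epsilon^{-1}\langle\psi,(K-zA^{-1})^{-1}\psi\rangle .$$

The operator $N=A+(1-\epsilon)|C\psi\rangle\langle C\psi|$ is uniformly bounded and uniformly positive, and

$$A^{-1}=N^{-1}+(\epsilon^{-1}-1)|\psi\rangle\langle\psi| .$$

So the problem is that of a crystal with stiffness $K$ and mass matrix $N^{-1}$, carrying an extra mass of order $1/\epsilon$. The rank-one resolvent formula gives

$$G(z)=\frac1{\epsilon/\mathcal G(z)-(1-\epsilon)z},\qquad \mathcal G(z)=\langle\psi,(K-zN^{-1})^{-1}\psi\rangle.\tag{18}$$

The crystal is not uniform, and the vortex perturbs it by terms that are not summable. To resolve the width we need $\mathcal G$ up to $o(1)$ close to the real axis.

**Lemma 4.** *There is a real constant $g_0$ such that*

$$\mathcal G(z)=\sigma\ln(-1/z)+g_0+o(1)$$

*as $\lambda\uparrow\lambda_c$ and $z\to0$ with $[\ln(1/|z|)]^{-2}\le\arg z\le\pi/2$.*

*Proof.* We write $(\cdot,\cdot)$ for the pairing without complex conjugation. The sign $\lesssim$ allows a constant times a fixed power of $\ln(1/|z|)$.

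The function $F=(K-zN^{-1})^{-1}\psi$ has the symmetry of the square, so $dF=0$ on the central bonds. We may therefore set $c=1$ on those bonds without changing $\mathcal G$. Then $\gamma=1/c-1$ is bounded and $O(r^{-2})$, so it belongs to $\ell^p$ for every $p>1$.

*Step 1: a variational error bound.* For a square-summable bond field $j$, define

$$\mathcal J(j)=(j,j/c)-z^{-1}\big(d^*j-\psi,\,N(d^*j-\psi)\big),\qquad \rho(j)=j/c-z^{-1}dN(d^*j-\psi).$$

At $j_*=c\,dF$ we have $\rho=0$ and $\mathcal J=\mathcal G$. With $y=j-j_*$, it follows that

$$\mathcal J(j)-\mathcal G=(y,\rho),\qquad \langle y,\rho\rangle=P_1-e^{-i\arg z}P_2,$$

where $P_1=\langle y,y/c\rangle$ and $P_2=|z|^{-1}\langle d^*y,Nd^*y\rangle$. Hence

$$|\langle y,\rho\rangle|\ge\sin(\tfrac12\arg z)\,(P_1+P_2).$$

Suppose that $\rho=\rho_1+d\rho_2$. Then both pairings of $y$ with $\rho$ are bounded by a constant times $(\|\rho_1\|+|z|^{1/2}\|\rho_2\|)(P_1+P_2)^{1/2}$. We conclude that

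$$|\mathcal J(j)-\mathcal G|\lesssim\|\rho_1\|^2+|z|\,\|\rho_2\|^2.\tag{19}$$

*Step 2: the uniform crystal.* Put $\mu=1/(4-4\lambda)$ and $F_0=(d^*d-\mu z)^{-1}\psi$. The symbol $\varpi(p)=4-2\cos p_1-2\cos p_2$ of $d^*d$ satisfies $|\varpi-\mu z|^{-1}\lesssim(p^2+|z|)^{-1}$, and $\hat\psi$ is smooth. Therefore

$$\|F_0\|_\infty\lesssim1,\qquad\|F_0\|\lesssim|z|^{-1/2},\qquad\|d^*dF_0\|\lesssim1 .$$

Let $I$ be the bond field whose Fourier transform is that of $dF_0$ at $z=0$. This transform is $O(1/|p|)$, and it differs from that of $dF_0$ by $\lesssim|z|/[|p|(p^2+|z|)]$. The Hausdorff-Young inequality gives

$$I\in\ell^4,\qquad\|dF_0-I\|_4\lesssim|z|^{1/4}.$$

Next, set $D=(1-\mu N)F_0$. Explicitly,

$$D=-\mu\big[\lambda\,d^*dF_0+(C-4)F_0+(1-\epsilon)(C\psi,F_0)\,C\psi\big],$$

so $\|D\|\lesssim1$ by (5).

*Step 3: the correction due to the vortex.* By the Lax-Milgram theorem there is a real $j_1\in\ker d^*\subset\ell^2$ such that $j_1/c+\gamma I$ is orthogonal to $\ker d^*$. It depends on neither $z$ nor $\lambda$.

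Put $Y=\gamma(I+j_1)$, which is in $\ell^1$ by Hölder's inequality. Then $j_1/c+\gamma I=j_1+Y=\Pi Y$, where $\Pi$ is the orthogonal projection onto $(\ker d^*)^\perp$. The Fourier transform of $\Pi Y$ is the symbol of $d$ times a scalar of size $O(1/|p|)$. Splitting it at $|p|=|z|^{1/2}$ gives

$$\Pi Y=Y_1+dY_2,\qquad\|Y_1\|\lesssim|z|^{1/2},\qquad\|Y_2\|\lesssim1 .$$

*Step 4: the trial field.* Take $j=dF_0+j_1$. Then $d^*j-\psi=\mu zF_0$, and

$$\rho(j)=\big[Y_1+\gamma(dF_0-I)\big]+d(Y_2+D).$$

By (19), $|\mathcal J(j)-\mathcal G|\lesssim|z|^{1/2}$. Direct substitution gives

$$\mathcal J(j)=(\psi,F_0)+\|j_1\|^2+(j,\gamma j)+\mu z\,(F_0,D).$$

The last term is $\lesssim|z|^{1/2}$. The third term converges to a real constant, since $\gamma\in\ell^2$ and $j\to I+j_1$ in $\ell^4$.

For the first term,

$$(\psi,F_0)=\int\frac{d^2p}{(2\pi)^2}\,\frac{|\hat\psi(p)|^2}{\varpi(p)-\mu z},$$

where $|\hat\psi|^2=4\pi\sigma+O(p^2)$ and $\varpi=p^2+O(p^4)$. Subtract $4\pi\sigma/(p^2-\mu z)$ on $|p|<1$. The subtracted term integrates to $\sigma\ln(-1/\mu z)+o(1)$. The remainder is $\lesssim1$ everywhere and uniformly bounded for $|p|>|z|^{1/4}$, so its integral converges to a real constant. Since $\mu$ has a positive limit, the lemma follows. ∎

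### The line shape

Let $s_\epsilon$ be the small positive root of

$$s\,[\sigma\ln(1/s)+g_0]=\epsilon,$$

and put $\omega_\epsilon=\sqrt{s_\epsilon}$. Then $s_\epsilon\sim\epsilon/\sigma\Lambda$, which is (16).

Fix $w$ with $\operatorname{Im}w>0$, and set $z=s_\epsilon(1+\pi w/\Lambda)$. Lemma 4 applies and gives $\mathcal G(z)=\epsilon/s_\epsilon+i\pi\sigma+o(1)$. Hence

$$\frac\epsilon{\mathcal G(z)}=s_\epsilon\Big[1-\frac{i\pi}\Lambda+o(\Lambda^{-1})\Big].$$

Inserting this into (18), we obtain

$$\frac{\pi s_\epsilon}\Lambda\,G(z)\longrightarrow-\frac1{w+i}=\int\frac{d\tau}{\pi(1+\tau^2)(\tau-w)} .$$

The left side is the Stieltjes transform of the spectral probability measure in the variable $(\Lambda/\pi)(\omega^2/s_\epsilon-1)$. The limit is the transform of a probability measure, so the measures converge weakly. This variable equals $\tau+O(\tau^2/\Lambda)$, which proves (17). ∎

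## IV. CONCLUSIONS

The centered vortex of lowest energy changes its character exactly once as the anisotropy varies. It does so continuously, at the linear instability (6). Our enclosure of $\lambda_c$ excludes the estimate $0.709\pm0.001$ of Ref. [3]. It contains the value of Ref. [5], which has more digits but no error bound. The exponent is exactly $\nu=1$, as the core approximation of Ref. [4] suggested, so the value $0.785$ cannot be asymptotic.

The soft mode does not follow the core approximation. On the infinite lattice $\omega_\epsilon/(\lambda_c-\lambda)^{1/2}$ tends to zero, and the mode has relative full width $\pi/\ln(1/\epsilon)$. The logarithm and the damping both come from the long-wavelength in-plane spin waves driven by the core. Thus even a planar vortex produces a strong peak in $S^{zz}$, which narrows and moves to zero frequency as $\lambda\uparrow\lambda_c$. Above $\lambda_c$, the static core gives an elastic line of weight $\langle f,m\rangle^2$. By Theorem 1(c), this weight starts linearly in $\lambda-\lambda_c$ whenever $\langle f,\psi\rangle\neq0$.

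Two limitations remain. Global minimality is proved among centered configurations, while Theorem 1(d) treats other perturbations only to second order and for $\lambda<\lambda_c+\delta$. Also, Theorem 2 concerns harmonic fluctuations about one vortex. It makes no claim about the interacting vortex gas above the Kosterlitz-Thouless temperature.
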